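\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Log Calabi--Yau structure on $\mathbf{P}^2$: an elementary proof]
{Log Calabi--Yau structure for endomorphisms on $\mathbf{P}^2$: an elementary proof}
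\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $q$-polarized endomorphism of $\PP^2$, where $q>1$. Luo and Meng proved that $(\PP^2,R_{f^s}/(q^s-1))$ is a log Calabi--Yau pair for some $s\geq1$. We give a short proof from textbook facts, without eigenvaluations or equivariant birational models. The new ingredient is a rigidity theorem: if a fixed point attracts at the maximal rate and lies on no totally periodic curve, then $f$ preserves the pencil of lines through it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

\medskip

An endomorphism $f$ of a smooth projective variety $X$ is \emph{$q$-polarized}, for an integer $q>1$, if $f^*H\sim qH$ for some ample divisor $H$. Its ramification divisor $R_f$ is cut out locally by the Jacobian determinant, and
$$ K_X=f^*K_X+R_f. $$
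On $\PP^n$, the divisor $R_f/(q-1)$ is therefore $\mathbb{Q}$-linearly equivalent to $-K_{\PP^n}$. It defines a \emph{log Calabi--Yau} pair exactly when the pair is log canonical (lc). Gongyo predicted that iteration is enough to achieve this (see \cite[Conjecture~1.3]{Meng23}, and \cite{BG17} for the background).

\begin{conjecture}[Gongyo]\label{conj: gongyo}
If $f$ is a $q$-polarized endomorphism of a smooth projective variety $X$, then $\bigl(X,\frac{R_{f^s}}{q^s-1}\bigr)$ is lc for some $s\geq1$.
\end{conjecture}

For surfaces, Meng \cite[\S~4]{Meng23} reduced the conjecture to endomorphisms of $\PP^2$ without totally periodic curves; see \cite{CZ25} for singular surfaces. Luo and Meng \cite[Theorem~1.3]{LM26a} then settled the case of the plane. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Luo--Meng]\label{thm: main}
Let $f:\PP^2\to\PP^2$ be $q$-polarized. For every sufficiently divisible $s\geq1$, the pair $\bigl(\PP^2,\frac{R_{f^s}}{q^s-1}\bigr)$ is lc, and hence log Calabi--Yau.
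\end{theorem}

The proof in \cite{LM26a} uses Meng's theorem and the exceptional sets of Favre and Jonsson \cite{FJ03} to reduce to finitely many superattracting points. At each of them, dynamics on the valuative tree \cite{FJ07,GR14} provides a divisorial eigenvaluation. The theorems of Zariski and Rees then extract it on an equivariant, possibly singular, model, where adjunction applies. Yoshikawa \cite[Theorem~1.4]{Yos26} has since proved Conjecture~\ref{conj: gongyo} in all dimensions, even for $\mathbb{Q}$-Gorenstein $X$. He also constructs and extracts eigenvaluations, using a positive current, Xu's quasi-monomiality theorem, and the convexity results of \cite{BLQ24}.

On the plane these constructions can be dropped, because the difficult points turn out to be of one explicit kind. For a fixed point $p$ with maximal ideal $\mm$, put
$$ c_s(p):=\max\{k:(f^s)^*\mm\subseteq\mm^k\}\leq q^s. $$

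\begin{theorem}\label{thm: rigidity}
Let $f:\PP^2\to\PP^2$ be $q$-polarized, and let $p=[0:0:1]$ be a fixed point lying on no totally periodic curve. If $\inf_s c_s(p)/q^s>0$, then
$$ f=[P(x,y):Q(x,y):W(x,y,z)]. $$
In other words, $f$ preserves the pencil of lines through $p$.
\end{theorem}

Near such a point $R_f$ is a sum of lines through $p$, and log canonicity is checked on one ordinary blow-up. We are not aware of an earlier proof of Theorem~\ref{thm: rigidity}. Dabija and Jonsson \cite{DJ07} studied endomorphisms which are assumed to preserve a pencil, whereas here the pencil is the conclusion.

Beyond basic facts on surfaces and local rings, we use only the four standard results stated in Section~\ref{sec: preliminaries}. No theorem from dynamics is quoted in the proofs. The argument relies on the geometry of $\PP^2$ and does not recover Yoshikawa's general theorem.

\medskip

\noindent\textbf{Sketch of the proof of Theorem~\ref{thm: main}.}
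Log canonicity means that $q^{-s}(f^s)_*$ does not increase log discrepancies. Along totally invariant curves this follows from adjunction. Elsewhere only finitely many periodic points matter, since an orbit passes through a non-periodic point at most once. At a fixed point $p$ with $\inf_s c_s(p)/q^s=0$, an embedded resolution of the ramification curve gives the required inequality. The remaining case is Theorem~\ref{thm: rigidity}. If its conclusion fails, we find two coprime forms vanishing to unexpectedly high order along the forward orbit of the valuation $\ord_p$. A colength count shows that they do so at all preimages of this orbit as well. This contradicts an identity obtained by taking the trace of a $1$-form and using $H^0(\PP^2,\Omega^1(1))=0$.

\medskip

Several ideas come from earlier work. Iterating the discrepancy inequality is taken from \cite[\S~4.3]{LM26a}. The division into invariant curves and points of maximal attraction is that of \cite{FJ03}, and Lemma~\ref{lem: slow} is a variant of their comparison between Jacobian multiplicities and attraction rates. Invariant curves were treated in \cite[\S~4]{Meng23}. Lemma~\ref{lem: colength} is a direct argument in the spirit of Rees's multiplicity theorem and its version for filtrations \cite{BLQ24}; related volume comparisons appear in \cite[Lemma~4.1]{LM26a} and \cite{Yos26}. Traces of differential forms were applied to endomorphisms by Kawakami and Totaro \cite{KT23}. Residues and Bott-type vanishing also underlie the proofs that totally invariant subvarieties of $\PP^n$ are linear \cite{LM26b,MY26}, and Theorem~\ref{thm: rigidity} may be seen as an infinitesimal analogue of that result.

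\section{Preliminaries}\label{sec: preliminaries}

Our terminology follows \cite{KM98}. From now on, $f:\PP^2\to\PP^2$ is given by a triple $F=(P,Q,W)$ of forms of degree $q>1$ with no common zero. It is finite and flat of degree $q^2$. We write
$$ \Delta_s:=\frac{R_{f^s}}{q^s-1},\qquad\text{so that}\quad \deg\Delta_s=3. $$
Points are closed and curves are irreducible. The ramification index of $f$ along a curve $C$ is denoted by $e_C(f)$.

A point or curve $Z$ is \emph{totally periodic} if $f^{-r}(Z)=Z$ for some $r\geq1$. This notion is unchanged when $f$ is replaced by an iterate. If $f^{-r}(Z)=Z$, then surjectivity gives $f^{-j}(Z)=f^{r-j}(Z)$ for $0\leq j\leq r$. It follows that a point or curve is totally periodic if and only if its image is.

\subsection{Valuations and log canonical singularities}

A \emph{divisorial valuation} is a valuation $v=c\ord_E$ of $\CC(\PP^2)$, where $c>0$ and $E$ is a prime divisor on a smooth birational model $Y\to\PP^2$. Its \emph{center} is the image of $E$, and its log discrepancy is $A(v):=c(1+\ord_EK_{Y/\PP^2})$. A pair $(\PP^2,\Delta)$ is lc if $v(\Delta)\leq A(v)$ for all such $v$. Set
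$$ f_*v:=v\circ f^*,\qquad Tv:=\frac1q f_*v. $$
We use the following three facts.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F1} \emph{Ramification formula} \cite[Proposition~5.20 and its proof]{KM98}. A real valuation $v$ is divisorial if and only if $f_*v$ is, and in that case $A(f_*v)=A(v)+v(R_f)$.
\item\label{F2} \emph{Izumi-type inequality} \cite[Proposition~9.5.13]{Laz04}. If a divisorial valuation $v$ is centered at a point $p$, then $v(g)\leq A(v)\ord_p(g)$ for all $g\in\OO_{\PP^2,p}$.
\item\label{F3} \emph{Inversion of adjunction} \cite[Theorem~5.50]{KM98}. Let $C$ be a smooth curve on a smooth surface $X$, and let $B\geq0$ be a $\mathbb{Q}$-divisor not containing $C$. If the coefficients of $B|_C$ are at most $1$, then $(X,C+B)$ is lc near $C$.
\end{enumerate}

\subsection{The trace of a \texorpdfstring{$1$}{1}-form}

The field trace of $f^*:\CC(\PP^2)\to\CC(\PP^2)$ extends additively to rational $1$-forms by the rule $\Tr(a\,f^*\omega)=\Tr(a)\,\omega$. Off the branch locus, this is the sum of the pullbacks by the local inverses of $f$.

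\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em,start=4]
\item\label{F4} The trace maps $f_*\Omega^1$ to $\Omega^1$ (see, for example, \cite{KT23}). Hence it maps $H^0(\Omega^1(f^*D))$ to $H^0(\Omega^1(D))$ for every divisor $D$.
\end{enumerate}

Indeed, regularity need only be checked at general points of the branch locus. There each local sheet of $f$ has the form $(a,b)\mapsto(a^e,b)$, and one sums over the $e$-th roots of unity.

\subsection{Growth of log discrepancies}

\begin{definition}
For a point or curve $Z$ and an integer $s\geq0$, let
$$ \kappa_s(Z):=\sup\left\{\frac{A(T^sv)}{A(v)}: v\text{ divisorial with center }Z\right\}. $$
\end{definition}

By \ref{F1}, we have
\begin{equation}\label{eq: criterion}
A(v)-v(\Delta_s)=\frac{q^s}{q^s-1}\bigl(A(v)-A(T^sv)\bigr).
\end{equation}
Thus $(\PP^2,\Delta_s)$ is lc if and only if $\kappa_s(Z)\leq1$ for all $Z$. The definition gives
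\begin{equation}\label{eq: submultiplicative}
\kappa_{s+t}(Z)\leq\kappa_s(Z)\,\kappa_t(f^s(Z)).
\end{equation}
For a curve $C$ and a point $p$, it follows from \ref{F1}, \ref{F2} and $\deg R_{f^s}=3(q^s-1)$ that
\begin{equation}\label{eq: bounds}
\kappa_s(C)=\frac{e_C(f^s)}{q^s}\leq3,\qquad
\kappa_s(p)\leq\frac{1+\ord_pR_{f^s}}{q^s}\leq A(T^s\ord_p)\leq3.
\end{equation}

\begin{lemma}\label{lem: orbit}
Let $\mathcal{S}$ be a set of points or curves with $f(\mathcal{S})\subseteq\mathcal{S}$. Suppose that $\kappa_1\leq1/2$ on $\mathcal{S}$ outside a finite subset $N$. Suppose also that each periodic $Z\in N$ satisfies $f^r(Z)=Z$ and $\kappa_r(Z)<1$ for some $r\geq1$. Then $\kappa_s\to0$ uniformly on $\mathcal{S}$.
\end{lemma}

\begin{proof}
By \eqref{eq: submultiplicative} and \eqref{eq: bounds}, there are $M\geq1$ and $\rho\in[1/2,1)$ such that $\kappa_s\leq M\rho^s$ on the periodic members of $N$, for all $s$. Given $Z\in\mathcal{S}$ and $s$, let $j\leq s$ be maximal such that none of $Z,\ldots,f^{j-1}(Z)$ is a periodic member of $N$. A non-periodic member occurs at most once in this list, so $\kappa_j(Z)\leq6^{|N|}2^{-j}$. Either $j=s$ or $f^j(Z)$ is a periodic member of $N$. In both cases $\kappa_s(Z)\leq6^{|N|}M\rho^s$.
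\end{proof}

\begin{corollary}\label{cor: curves}
There are finitely many totally periodic curves. On the set of all other curves, $\kappa_s(C)=e_C(f^s)/q^s$ tends to $0$ uniformly.
\end{corollary}

\begin{proof}
If $f^r(C)=C$, then $(f^r)^*C\geq e_C(f^r)\,C$. Comparing degrees gives $e_C(f^r)\leq q^r$, with equality if and only if $f^{-r}(C)=C$. In particular, every cycle of totally periodic curves contains a component of $R_f$, which proves finiteness. A curve not contained in $R_f$ has $\kappa_1=1/q\leq1/2$. So Lemma~\ref{lem: orbit} applies to the curves which are not totally periodic.
\end{proof}

\section{Proof of Theorem~\ref{thm: rigidity}}

Let $p=[0:0:1]$ be a fixed point with local ring $(\OO,\mm)$. Put $v_s:=T^s\ord_p$, so that $v_s(\mm)=c_s(p)/q^s$. Throughout this section we assume that
$$ \delta:=\inf_{s\geq0}v_s(\mm)>0. $$
For $g\in\OO$, set $\nu(g):=\inf_{s\geq0}v_s(g)$. The function $\nu$ need not be a valuation, but it satisfies
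\begin{equation}\label{eq: nu}
\begin{gathered}
\nu(g+h)\geq\min\{\nu(g),\nu(h)\},\qquad \nu(gh)\geq\nu(g)+\nu(h),\\
\nu(f^*g)\geq q\,\nu(g),\qquad \delta\ord_p(g)\leq\nu(g)\leq\ord_p(g).
\end{gathered}
\end{equation}

\subsection{A colength count}

\begin{lemma}\label{lem: colength}
We have $f^{-1}(p)=\{p\}$. Moreover, if a divisorial valuation $v$ centered at $p$ satisfies $Tv\geq\nu$ on $\OO$, then $v\geq\nu$ on $\OO$.
\end{lemma}

\begin{proof}
For $t>0$, let
$$ \fa_t:=\{g\in\OO:\nu(g)\geq t\},\qquad \lambda(t):=\frac{\ell(\OO/\fa_t)}{t^2}, $$
where $\ell$ denotes length. By \eqref{eq: nu}, $\fa_t$ is an ideal with $\mm^{\lceil t/\delta\rceil}\subseteq\fa_t\subseteq\mm^{\lceil t\rceil}$, so $1/2\leq\lambda(t)<\infty$. Also, the extended ideal $f^*\fa_t$ is contained in $\fa_{qt}$.

Let $\mu:=\ell(\OO/f^*\mm)\leq q^2$ be the local degree of $f$ at $p$. Flatness gives $\ell(\OO/f^*\fa_t)=\mu\,\ell(\OO/\fa_t)$, and hence $\lambda(qt)\leq(\mu/q^2)\lambda(t)$. Since $\lambda\geq1/2$, this forces $\mu=q^2$, that is, $f^{-1}(p)=\{p\}$. It also follows that
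\begin{equation}\label{eq: drop}
\lambda(t)-\lambda(qt)=\frac{\ell(\fa_{qt}/f^*\fa_t)}{(qt)^2}.
\end{equation}

Now suppose that $Tv\geq\nu$ but $v(g)<\nu(g)$ for some $g\in\OO$. Put $n:=\lceil qt/\nu(g)\rceil$, so that $g^n\in\fa_{qt}$. Since $Tv\geq\nu$, we have $v\geq qt$ on $f^*\fa_t$. If $g^nh\in f^*\fa_t$, then \ref{F2} therefore gives
$$ A(v)\ord_p(h)\geq v(h)\geq qt-n\,v(g)\geq qt\left(1-\frac{v(g)}{\nu(g)}\right)-v(g). $$
So there is $\varepsilon>0$ such that, for all large $t$, the annihilator of the class of $g^n$ in $\fa_{qt}/f^*\fa_t$ lies in $\mm^{\lceil\varepsilon t\rceil}$. This module then has length at least $\varepsilon^2t^2/2$. By \eqref{eq: drop}, we get $\lambda(qt)\leq\lambda(t)-\varepsilon^2/(2q^2)$ for all large $t$. Iterating this inequality contradicts $\lambda>0$.
\end{proof}

\subsection{A trace identity}

In the chart $z=1$, we regard $P,Q,W$ as polynomials in $x,y$, so that $f=(P/W,Q/W)$ and $W(p)\neq0$. If $v$ is centered at $p$ and $f_*v=w$, then $v(P)=w(x)$. The next lemma says that changing the lower-degree terms of $P$ cannot raise this value at all such $v$ simultaneously. It is a valuative analogue of the extremal property of Chebyshev polynomials on polynomial preimages (cf.\ \cite{BC00}). Its proof uses only $f^{-1}(p)=\{p\}$, so it applies to every iterate of $f$.

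\begin{lemma}\label{lem: trace}
Let $h\in\CC[x,y]$ satisfy $\deg(P-h)<q$, and let $w$ be a divisorial valuation centered at $p$. Then there is a divisorial valuation $v$ centered at $p$ such that
$$ f_*v=w\qquad\text{and}\qquad v(h)\leq w(x). $$
\end{lemma}

\begin{proof}
Let $L=\{z=0\}$. The form $d(P-h)$ has a pole of order at most $q$ along $L$ and no other pole. The function $W$ has divisor $f^*L-qL$. Hence $d(P-h)/W$ is a section of $\Omega^1(f^*L)$. By \ref{F4}, its trace lies in $H^0(\PP^2,\Omega^1(1))$, which is zero by the Euler sequence. Since $P=W\cdot f^*x$, we obtain
\begin{equation}\label{eq: trace}
\Tr\left(\frac{dh}{W}\right)=\Tr\left(\frac{dP}{W}\right)=q^2\,dx+x\Tr\left(\frac{dW}{W}\right).
\end{equation}

We compare the orders of the two sides along $w$. After rescaling, $w=\ord_E$. Let $\mathbb{K}$ be the algebraically closed field of Puiseux series in $t$ over $\overline{\CC(E)}$. Completion along $E$ gives a $\CC$-embedding $\iota:\CC(\PP^2)\to\mathbb{K}$ with $w=\ord_t\circ\,\iota$. There are $q^2$ embeddings $\sigma:\CC(\PP^2)\to\mathbb{K}$ with $\sigma\circ f^*=\iota$. Each valuation $v_\sigma:=\ord_t\circ\,\sigma$ satisfies $f_*v_\sigma=w$. So it is divisorial, and it is centered at $p$ because $f^{-1}(p)=\{p\}$.

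Let $\partial:=t\,\frac{d}{dt}$, and apply the map $a\,db\mapsto\iota(a)\,\partial\iota(b)$ to \eqref{eq: trace}. The trace becomes the sum over the embeddings $\sigma$, so
\begin{equation}\label{eq: puiseux}
\sum_\sigma\frac{\partial\sigma(h)}{\sigma(W)}=q^2\,\partial\iota(x)+\iota(x)\sum_\sigma\frac{\partial\sigma(W)}{\sigma(W)}.
\end{equation}
For $a\in\mathbb{K}^*$ we have $\ord_t\partial a\geq\ord_ta$, with equality if and only if $\ord_ta\neq0$. Since $W(p)\neq0$, each $\sigma(W)$ has order $0$, and so $\partial\sigma(W)$ has positive order. Since $w(x)>0$, the right side of \eqref{eq: puiseux} has order exactly $w(x)$. The left side has order at least $\min_\sigma v_\sigma(h)$. Hence $v_\sigma(h)\leq w(x)$ for some $\sigma$.
\end{proof}

\subsection{The invariant pencil}

We evaluate valuations centered at $p$, and $\nu$, on a form $G$ through the function $G/z^{\deg G}$. The values do not change if $z$ is replaced by another linear form which is nonzero at $p$. For $G\neq0$ we have
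\begin{equation}\label{eq: forms}
v_s(G)=q^{-s}\ord_p(G\circ F^s)\leq\deg G.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: rigidity}]
Suppose that $P$ or $Q$ involves $z$. Call a nonzero form $G$ \emph{steep} if $\nu(G)>\delta\deg G$. A steep form vanishes at $p$.

\smallskip
\noindent\textbf{Step 1.} \emph{There is a steep form $G_1\in\CC[x,y]$.}

Say $P$ involves $z$, so that $c:=\ord_pP<q$. In the chart $z=1$, let $G_1$ be the homogeneous part of $P$ of degree $c$. Since $P=W\cdot f^*x$, \eqref{eq: nu} gives $\nu(P)\geq q\delta\geq(c+1)\delta$. Since $P-G_1\in\mm^{c+1}$, it also gives $\nu(P-G_1)\geq(c+1)\delta$. Hence $\nu(G_1)\geq(c+1)\delta>\delta\deg G_1$.

\smallskip
\noindent\textbf{Step 2.} \emph{There is a steep form $G_2$ coprime to $G_1$.}

Write $G_1\circ F^j=B_jD_j$, where $B_j$ is a product of linear factors of $G_1$ and $D_j$ is coprime to $G_1$. The zero set of $G_1$ consists of finitely many lines through $p$, none of which is totally periodic. Such a line $\Lambda$ occurs in $G_1\circ F^j$ with multiplicity at most $c\,e_\Lambda(f^j)$. By Corollary~\ref{cor: curves}, $\deg B_j=o(q^j)$. For every $s$, \eqref{eq: forms} gives
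$$ v_s(D_j)=q^jv_{s+j}(G_1)-v_s(B_j)\geq q^j(c+1)\delta-\deg B_j. $$
As $\deg D_j\leq q^jc$, the form $G_2:=D_j$ is steep when $j$ is large.

\smallskip
\noindent\textbf{Step 3.}
Fix $\delta'>\delta$ with $\nu(G_i)\geq\delta'\deg G_i$ for $i=1,2$. Keeping $x$ and $y$, change the coordinate $z$ so that $\{z=0\}$ misses the finite set $\{G_1=G_2=0\}$, which contains $p$. Then $G_1(x,y,0)$ and $G_2(x,y,0)$ generate an ideal of $\CC[x,y]$ containing $(x,y)^m$ for some $m$.

We claim that for each form $G$ of degree $k$ there is a form $H$ of degree $k$, possibly zero, such that
\begin{equation}\label{eq: lift}
H\equiv G\pmod z,\qquad \nu(H)\geq\delta'(k-m).
\end{equation}
If $k\leq m$, take $H=G$. If $k>m$, write $G\equiv H_1G_1+H_2G_2\pmod z$, where $H_i$ is zero or a form of degree $k-\deg G_i$. By induction on $k$, we may assume that $\nu(H_i)\geq\delta'(k-\deg G_i-m)$. Then $H:=H_1G_1+H_2G_2$ satisfies \eqref{eq: lift}.

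\smallskip
\noindent\textbf{Step 4.}
By the definition of $\delta$, there is $n$ with $v_n(\mm)<\delta'$. Exchanging $x$ and $y$ if necessary, we may assume that $v_n(x)<\delta'$. For $s\geq1$, take $H$ as in \eqref{eq: lift} for the form $G=x\circ F^s$ of degree $q^s$. Apply Lemma~\ref{lem: trace} to $f^s$, with $h=H(x,y,1)$ and $w=q^sv_n$. We obtain a divisorial valuation $v$ centered at $p$ with
$$ T^sv=v_n,\qquad v(H)\leq q^sv_n(x). $$
Since $v_n\geq\nu$, applying Lemma~\ref{lem: colength} $s$ times gives $v\geq\nu$. Therefore
$$ \delta'(q^s-m)\leq\nu(H)\leq v(H)\leq q^sv_n(x). $$
Dividing by $q^s$ and letting $s\to\infty$ yields $\delta'\leq v_n(x)$, a contradiction.
\end{proof}

\section{Log Calabi--Yau structure for \texorpdfstring{$\PP^2$}{P2}}

\subsection{Periodic points}

We first treat the fixed points to which Theorem~\ref{thm: rigidity} does not apply because they attract too slowly.

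\begin{lemma}\label{lem: slow}
Let $p$ be a fixed point lying on no totally periodic curve. If $\inf_sc_s(p)/q^s=0$, then $\kappa_r(p)<1$ for some $r\geq1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor: curves}, there is $k\geq3$ such that $e_C(f^k)\leq q^k/8$ for every curve $C$ through $p$. Let $\Gamma:=(R_{f^k})_{\mathrm{red}}$, so that $q^{-k}R_{f^k}\leq\Gamma/8$ near $p$. Choose a sequence of blow-ups $\pi:Y\to\PP^2$ over $p$ such that the strict transform $\Gamma'$ of $\Gamma$ is smooth near $\pi^{-1}(p)$. Write $\pi^*\Gamma=\Gamma'+E$. Since $E$ is supported on $\pi^{-1}(p)$, we have $\mm^M\OO_Y\subseteq\OO_Y(-E)$ for some $M$, where $\mm$ is the ideal of $p$.

Let $v$ be a divisorial valuation centered at $p$. Then $v(E)\leq Mv(\mm)$. Since $(Y,\Gamma')$ is lc near $\pi^{-1}(p)$ and $K_{Y/\PP^2}\geq0$, we also have $v(\Gamma')\leq A_Y(v)\leq A(v)$, where $A_Y$ is the log discrepancy on $Y$. Hence \ref{F1} gives
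$$ A(T^kv)=q^{-k}A(v)+q^{-k}v(R_{f^k})\leq\tfrac14A(v)+Mv(\mm). $$
Taking $v=T^s\ord_p$ and using \eqref{eq: bounds}, we get
$$ \kappa_{s+k}(p)\leq A(T^{s+k}\ord_p)\leq\frac34+M\,\frac{c_s(p)}{q^s}. $$
The right side is less than $1$ for a suitable $s$.
\end{proof}

\begin{proposition}\label{prop: points}
Let $p$ be a periodic point lying on no totally periodic curve. Then there is $r\geq1$ with $f^r(p)=p$ and $\kappa_r(p)\leq1$. If $p$ is not totally periodic, then $r$ can be chosen so that $\kappa_r(p)<1$.
\end{proposition}

\begin{proof}
Passing to an iterate, we may assume that $p=[0:0:1]$ is fixed. By Lemma~\ref{lem: slow} and Theorem~\ref{thm: rigidity}, it remains to treat $f=[P(x,y):Q(x,y):W]$. Here $P$ and $Q$ are coprime, so $f^{-1}(p)=\{p\}$, and it suffices to show that $\kappa_1(p)\leq1$.

The Jacobian determinant of $F$ is $(P_xQ_y-P_yQ_x)\,W_z$, and $W_z(0,0,1)=qW(0,0,1)\neq0$. Thus, near $p$, the divisor $R_f$ is the cone over the ramification divisor of the degree $q$ map $[P:Q]:\PP^1\to\PP^1$. So $\Delta_1=\sum a_i\Lambda_i$ near $p$, where the $\Lambda_i$ are distinct lines through $p$, $a_i\leq1$, and $\sum a_i=2$. The blow-up of $p$ is a log resolution of this germ, and its exceptional curve has log discrepancy $2-\sum a_i=0$. Hence $(\PP^2,\Delta_1)$ is lc near $p$, and $\kappa_1(p)\leq1$ by \eqref{eq: criterion}.
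\end{proof}

\subsection{Totally invariant curves}

Such curves are known to be lines (see \cite[Theorem~4.1]{FJ03}). We need only their smoothness, and we include the short classical argument for it.

\begin{proposition}\label{prop: curves}
If $C$ is a curve with $f^{-1}(C)=C$, then $(\PP^2,\Delta_s)$ is lc near $C$ for every $s\geq1$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f^s$, we may take $s=1$. We have $f^*C=qC$, so $R_f=(q-1)C+B$, where $B\geq0$ does not contain $C$. In particular, $\deg C\leq3$.

Suppose that $C$ is singular. Then $C$ is a cubic and $B=0$, so $f$ restricts to an unramified self-covering of $\PP^2\setminus C$ of degree $q^2$. The topological Euler characteristic of $\PP^2\setminus C$ must then vanish, that is, $\chi(C)=3$. But a nodal cubic has $\chi=1$ and a cuspidal cubic has $\chi=2$. So $C$ is smooth.

Choose local coordinates $(a,b)$ at a point of $C$ and at its image, in which $C=\{b=0\}$. Then $f=(\varphi,ub^q)$ with $u$ a unit, and the Jacobian of $f$ is congruent to $qu\varphi_ab^{q-1}$ modulo $b^q$. Hence $B|_C$ is the ramification divisor of $f|_C:C\to C$. This map has degree $q$, so the coefficients of $B|_C$ are at most $q-1$. Now apply \ref{F3} to $\Delta_1=C+B/(q-1)$.
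\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\begin{proof}
Since $\deg\Delta_s=3$, we have $K_{\PP^2}+\Delta_s\sim_{\mathbb{Q}}0$. By \eqref{eq: criterion}, it suffices to show that $\kappa_s\leq1$ on all points and curves when $s$ is sufficiently divisible. We are free to replace $f$ by an iterate.

\smallskip
\noindent\textbf{Step 1.}
Let $\mathcal{E}$ be the union of the totally periodic curves and $U:=\PP^2\setminus\mathcal{E}$. By Corollary~\ref{cor: curves}, we may assume that $f^{-1}(C)=C$ for each of the finitely many curves $C\subseteq\mathcal{E}$, and that $\kappa_1(C)\leq1/2$ for all other curves. By Proposition~\ref{prop: curves} and \eqref{eq: submultiplicative}, we then have $\kappa_s\leq1$ on all curves and on all points of $\mathcal{E}$, for every $s$.

\smallskip
\noindent\textbf{Step 2.}
Let $N$ be the finite set of singular points of $(R_f)_{\mathrm{red}}$ in $U$. For $p\in U\setminus N$, the number $1+\ord_pR_f$ equals either $1$ or $e_C(f)$ for a curve $C$ through $p$. So $\kappa_1(p)\leq1/2$ by \eqref{eq: bounds}.

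Let $\Sigma\subseteq U$ be the union of the orbits of the totally periodic points in $N$. It is finite and $f^{-1}(\Sigma)=\Sigma$, so $f$ maps $U\setminus\Sigma$ into itself. No point of $N\setminus\Sigma$ is totally periodic. By Proposition~\ref{prop: points}, Lemma~\ref{lem: orbit} applies to the points of $U\setminus\Sigma$. Hence $\kappa_s\leq1$ on $U\setminus\Sigma$ for all large $s$.

\smallskip
\noindent\textbf{Step 3.}
For each $p\in\Sigma$, Proposition~\ref{prop: points} gives $r_p\geq1$ with $f^{r_p}(p)=p$ and $\kappa_{r_p}(p)\leq1$. By \eqref{eq: submultiplicative}, $\kappa_s(p)\leq1$ whenever $r_p$ divides $s$. Every large common multiple $s$ of the $r_p$ therefore has the required property.
\end{proof}

\begin{remark}
The hypothesis $\inf_sc_s(p)/q^s>0$ in Theorem~\ref{thm: rigidity} can be replaced by $\lim_sc_s(p)^{1/s}=q$, the condition defining the second exceptional set of \cite{FJ03}. Indeed, \ref{F2} gives $c_s(p)/q^s\leq A(T^s\ord_p)\leq2\kappa_s(p)$. If the infimum is zero, then $\kappa_s(p)$ decays exponentially by Lemma~\ref{lem: slow} and \eqref{eq: submultiplicative}, so the limit is less than $q$.
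\end{remark}

\section{Further questions}

The proofs of Lemmas~\ref{lem: colength} and~\ref{lem: trace} carry over to $\PP^n$. The reduction to periodic points does not, because the singular locus of $(R_f)_{\mathrm{red}}$ may have positive dimension when $n\geq3$.

\begin{question}
Is there an analogue of Theorem~\ref{thm: rigidity} along the totally invariant linear subspaces of $\PP^n$ described in \cite{LM26b,MY26}? Would it give a proof of Yoshikawa's theorem for $\PP^n$ without eigenvaluations?
\end{question}

\end{document}
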